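\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\iECC}{\mathsf{iECC}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\riv}{\mathrm{riv}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\Val}{\mathrm{Val}}

\begin{document}

\title{New Bounds on the Maximal Error Resilience of\\ Interactive Error-Correcting Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{interactive error-correcting code ($\iECC$)} is a two-way protocol that delivers Alice's message $x\in\{0,1\}^k$ to Bob although an adversary flips a constant fraction of all the bits exchanged. The largest tolerable fraction was known to be at least $\frac14+10^{-5}$ (Efremenko, Kol, Saxena, and Zhang, FOCS 2022) and at most $\frac{13}{47}\approx0.2766$ (Gupta and Zhang, RANDOM 2023).

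We close more than a third of this gap by constructing an $\iECC$ resilient to a $\frac{13}{50}-\epsilon=0.26-\epsilon$ fraction of errors. It has constant rate and a constant number of messages. We also strengthen the upper bound: an $\iECC$ of rate $R$ in which Bob sends $r$ messages has resilience at most $\left(\frac{13}{47}-\frac{3^{-r}}{251}\right)(1-R)$, and at most $\frac7{26}(1-R)$ if $r=1$. The exact optimum remains open.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that Alice must get a $k$-bit message to Bob over a binary channel on which an adversary flips bits. The classical solution, going back to~\cite{Shannon48,Hamming50}, is an error-correcting code. A large binary code always has two codewords at relative distance at most about $\frac12$~\cite{Plotkin60}, so this solution breaks down once the fraction of flips exceeds $\frac14$.

\paragraph{Interactive Error-Correcting Codes.}
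In an \emph{interactive error-correcting code ($\iECC$)}, defined in~\cite{GKZ22}, Bob may talk back. The length of the protocol and the order of speaking are fixed in advance. Bob's bits count toward the length, and the adversary may flip them too.

Efremenko, Kol, Saxena, and Zhang~\cite{EKSZ22} showed that even this unreliable feedback helps, by constructing an $\iECC$ with resilience $\frac14+10^{-5}$. In the other direction, Gupta and Zhang~\cite{GZ23} lowered the impossibility bound from the $\frac27$ of~\cite{GKZ22} to $\frac{13}{47}$. To our knowledge these are the best previous bounds. They place the advantage of interaction between $0.00001$ and $0.0266$, which leaves a basic question: \emph{Can the bound $\frac{13}{47}$ be pushed almost down to $\frac14$, or does interaction buy a sizable amount of resilience?}

We show that the second alternative holds. The advantage is at least $0.01$, so it is now known to within a factor of $2.7$ rather than $2700$.

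\begin{theorem}[Main Result]\label{thm:protocol}
For every $\epsilon>0$, there is an $\iECC$ for $x\in\{0,1\}^k$ that is resilient to a $\frac{13}{50}-\epsilon$ fraction of adversarial bit flips. It has length $O_\epsilon(k)$ and consists of $O_\epsilon(1)$ messages.
\end{theorem}

Our second result strengthens the main theorem of~\cite{GZ23}.

\begin{theorem}\label{thm:upper}
Let $\gamma_1=\frac7{26}\approx0.2692$, and let $\gamma_r=\frac{13}{47}-\frac{3^{-r}}{251}$ for $r\ge2$. For every $\epsilon>0$ there is $k_0$ such that the following holds for all $k>k_0$ and $r\ge1$. If a protocol of length $n$ for $x\in\{0,1\}^k$ tolerates $E$ bit flips, and Bob sends at most $r$ messages in it, then
\[
E\le\gamma_r\,(n-k)+\epsilon n .
\]
\end{theorem}

Thus $\frac{13}{47}$ cannot be reached at any fixed positive rate, or with any fixed number of messages. The case $r=1$ is the setting of the construction in~\cite{EKSZ22}.

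We do not determine the optimal resilience. In particular, when the rate tends to $0$ and the number of messages is unbounded, Theorem~\ref{thm:upper} gives only the known constant $\frac{13}{47}$. For unrestricted protocols, the progress is that the optimum lies in $\left[\frac{13}{50},\frac{13}{47}\right]$. We make no claim about the computational efficiency of our protocol.

\section{Related Works}

We review the two lines of work on which we build, and indicate what we take from each.

\subsection{Interactive Error-Correcting Codes}

Gupta, Kalai, and Zhang~\cite{GKZ22} introduced the model and showed that an $\iECC$ can tolerate a $\frac35$ fraction of erasures, against $\frac12$ for ordinary codes. A positive rate construction for a $\frac6{11}$ fraction of erasures followed in~\cite{GZ22}.

For bit flips, the closest work to Theorem~\ref{thm:protocol} is~\cite{EKSZ22}. Their protocol has constant rate and one short message from Bob. We borrow two ideas from it: Bob reports his leading candidates, and Alice answers in a code whose distances are deliberately unequal. Our code for Alice, her handling of corrupted feedback, and the many-round analysis are different.

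Theorem~\ref{thm:upper} follows the three-attack framework of~\cite{GZ23}. Our Attacks~2 and~3 are theirs, reproved for a movable splitting point. The gain comes from a stronger first attack and from a standard shortening argument.

\subsection{Error-Correcting Codes with Feedback}

If the feedback is noiseless and free, the optimal resilience is $\frac13$~\cite{Berlekamp64,Zigangirov76,SW92}. From this literature we take the practice of ranking the candidates by the number of errors that each would require, as well as Lemma~\ref{lem:finish}. A constant number of rounds of noiseless feedback suffices to approach $\frac13$~\cite{GGZ23}. The tradeoff between rounds and resilience, which is also what our first attack exploits, is studied for noiseless feedback in~\cite{BEKSZ25}.

\section{Preliminaries}

\paragraph{Notation.}
\begin{itemize}
\item Transmitted bits are written as $\pm1$. For strings $u,v$ of length $m$, $\Delta(u,v)$ is their Hamming distance and $\langle u,v\rangle=\sum_iu[i]v[i]=m-2\Delta(u,v)$.
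\item We write $(z)_+=\max\{z,0\}$. Two distributions are \emph{$\eta$-close} if their total variation distance is at most $\eta$.
\item For $F:\{\pm1\}^I\to\mathbb R$ and $S\subseteq I$, we write $\widehat F(S)=\Ex[F(t)\prod_{y\in S}t_y]$, where $t$ is uniform. We abbreviate $\widehat F(\{y\})$ to $\widehat F(y)$. Parseval's identity says that $\sum_S\widehat F(S)^2=\Ex[F^2]$.
\end{itemize}

\subsection{Interactive Error-Correcting Codes}

\begin{definition}[\cite{GKZ22,GZ23}]
An $\iECC$ is a family of two-party protocols $\{\pi_k\}$, each with a fixed length and a fixed order of speaking, in which one bit is sent per round. Alice starts with $x\in\{0,1\}^k$, and Bob outputs a guess at the end. A protocol \emph{tolerates $E$ flips} if the guess equals $x$ whenever at most $E$ bits are flipped in total. The $\iECC$ is \emph{resilient to an $\alpha$ fraction of flips} if $\pi_k$ tolerates $\lfloor\alpha|\pi_k|\rfloor$ flips for all large $k$.
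\end{definition}

Bob must always be correct, so we may fix any random coins and assume that protocols are deterministic. A \emph{message} is a maximal run of rounds with the same speaker. The \emph{rate} is $k/|\pi_k|$.

\subsection{Important Lemmas}

The following facts are standard.

\begin{lemma}[\cite{Plotkin60}]\label{lem:plotkin}
Given $N\ge2$ strings of length $m$, the average distance over all $\binom N2$ pairs is at most $\left(\frac12+\frac1{2(N-1)}\right)m$.
\end{lemma}
\begin{proof}
Each coordinate separates at most $N^2/4$ pairs.
\end{proof}

\begin{corollary}\label{cor:ramsey}
For all $\epsilon>0$ and $M$ there is $N$ such that, for every $m$, any $N$ strings of length $m$ include $M$ that are pairwise within distance $(\frac12+\epsilon)m$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:plotkin}, at most $1+1/\epsilon$ strings can be pairwise farther apart than this. Now apply Ramsey's theorem.
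\end{proof}

\begin{lemma}\label{lem:sample}
For all $q,L\in\mathbb N$ and $\eta>0$ there is $C$ with the following property. Given $N\ge2$ independent random variables with at most $q$ values each, and any integer $m\ge C\log N$, there is a list of $m$ joint outcomes on which the empirical distribution of any $L$ or fewer of the variables is $\eta$-close to their true distribution.
\end{lemma}
\begin{proof}
Draw the outcomes independently. At most $N^L2^{q^L}$ events need to be estimated. By Hoeffding's inequality, each estimate is off by more than $\eta$ with probability at most $2e^{-2\eta^2m}$.
\end{proof}

\section{An $\iECC$ Resilient to $\frac{13}{50}-\epsilon$ Errors}

This section proves Theorem~\ref{thm:protocol}. Let $X=\{0,1\}^k$ with $k$ large. We may assume that $\epsilon<\frac14$, and we set
\[
\delta=\epsilon/2,\qquad\eta=\delta/2,\qquad K=\lceil1/\delta\rceil\ge8,\qquad L=\lceil4/\delta^2\rceil+1 .
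\]

The protocol is a sequence of blocks of length $m$, where $m=O_\epsilon(k)$ is a sufficiently large multiple of $200$. Bob keeps a score for every input. He uses the first $m/8$ bits of each block to name his four best candidates. Alice replies in four \emph{parts} $j=0,1,2,3$ of lengths $\mu_jm$, where
\[
\mu_0=0.74,\qquad\mu_1=\mu_2=\mu_3=0.045,\qquad\textstyle\sum_j\mu_j=\frac78 .
\]

In each part, Bob's report tells Alice which \emph{rival} input she should disagree with. The difficulty is that the adversary can blend the true report with false ones. Alice therefore reacts to all plausible reports at once, to each in proportion to its correlation with what she heard. In parts $1,2,3$, this separates two inputs only if the feedback gets through for both. Part $0$ separates them even if it gets through for only one. The price is that in part $0$ a false report can turn two inputs against the same rival, and so bring them closer together. For this reason Alice reacts in only one fifth of the positions of part $0$.

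We describe the protocol in Sections~\ref{sec:code} and~\ref{sec:protocol}. Section~\ref{sec:block} shows that certain averages of the top scores grow by at most about $\frac{12}{25}=1-2\cdot\frac{13}{50}$ per block. Section~\ref{sec:potential} combines these averages into a potential that bounds the second highest score.

\subsection{Alice's Code}\label{sec:code}

Each position of part $j$ will be labeled by a \emph{seed}. A random seed consists of the following independent variables.
\begin{itemize}
\item For each $x\in X$, a uniform sign $u_x$ and a uniform number $\zeta_x\in[-1,1]$.
\item For each $x\in X$, a flag that makes $x$ \emph{active} with probability $\kappa_j$ and \emph{passive} otherwise. Here $\kappa_0=\frac15$ and $\kappa_1=\kappa_2=\kappa_3=1$.
\item For each pair $\{x,y\}$ of distinct inputs, a uniform sign $e_{xy}=-e_{yx}$.
\end{itemize}
Let $\Ex_j$ denote expectation over this seed. For $y\ne x$, put
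\[
t_{xy}=\begin{cases}-u_y&\text{if $y$ is passive,}\\ e_{xy}&\text{if $y$ is active.}\end{cases}
\]
Given the flags, the vector $t_x=(t_{xy})_{y\ne x}$ is uniform.

\begin{definition}\label{def:response}
A \emph{response} for $x$ is a function $F_x:\{\pm1\}^{X\setminus\{x\}}\to[-1,1]$ with $\widehat F_x(\emptyset)=0$ and $\widehat F_x(y)\ge0$ for all $y$. A response and a seed determine a bit $a_x$ as follows. If $x$ is passive, then $a_x=u_x$. If $x$ is active, then $a_x=1$ when $\zeta_x\le F_x(t_x)$, and $a_x=-1$ otherwise.
\end{definition}

When $x$ is active, the average of $a_x$ over $\zeta_x$ is thus $F_x(t_x)$.

\begin{lemma}\label{lem:corr}
Let $x,y,z$ be distinct inputs, let $F_x,F_y$ be responses, and put $\nu=\widehat F_x(y)+\widehat F_y(x)$. Then
\begin{align}
\Ex_0[a_xa_y]&\le0.032-0.16\,\nu,\label{eq:c1}\\
\Ex_0[a_xa_y]&\le0.04-0.2\,\nu,\label{eq:c2}\\
\Ex_0[a_xa_y]&\le0.04\,(1-\widehat F_x(z))+0.032\,\widehat F_y(z)-0.16\,\nu,\label{eq:c3}\\
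\Ex_j[a_xa_y]&\le-\widehat F_x(y)\widehat F_y(x)\le0\qquad(j=1,2,3).\label{eq:c4}
\end{align}
\end{lemma}

\begin{proof}
Let $\kappa=\kappa_j$. If $x$ and $y$ are both passive, $a_xa_y$ has mean $0$. If only $x$ is active, then $a_y=-t_{xy}$ and the mean is $-\widehat F_x(y)$. The case in which only $y$ is active is symmetric. Hence
\[
\Ex_j[a_xa_y]=-\kappa(1-\kappa)\nu+\kappa^2W,
\]
where $W$ is the mean of $a_xa_y$ given that both are active. We condition on this event from now on.

We have $t_{xy}=-t_{yx}$. The pairs $(t_{xz},t_{yz})$ for $z\ne x,y$ are independent of this sign and of each other, and each consists of two uniform signs with correlation $1-\kappa$. Give coordinate $y$ of $F_x$ and coordinate $x$ of $F_y$ the common name $*$. Expanding both functions,
\[
W=\sum_S(-1)^{|S\cap\{*\}|}(1-\kappa)^{|S\setminus\{*\}|}\,\widehat F_x(S)\widehat F_y(S)\le-\widehat F_x(y)\widehat F_y(x)+(1-\kappa).
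\]
Indeed, the term $S=\emptyset$ vanishes, the term $S=\{*\}$ is the one shown, and the rest are bounded by Cauchy--Schwarz and Parseval. This proves \eqref{eq:c1} and \eqref{eq:c4}.

Next, any sign $t$ satisfies $a_xa_y\le1-a_xt+a_yt$. Taking $t=t_{xy}$ gives $W\le1-\nu$, which proves \eqref{eq:c2}. Finally take $t=t_{xz}$. This equals $t_{yz}$ if $z$ is passive, and is independent of $a_y$ if $z$ is active. So $W\le1-\widehat F_x(z)+(1-\kappa)\widehat F_y(z)$, which proves \eqref{eq:c3}.
\end{proof}

\subsection{The Protocol}\label{sec:protocol}

A \emph{report} is a tuple $\sigma=(\sigma_1,\sigma_2,\sigma_3,\sigma_4)$ of distinct inputs. It assigns rivals as follows.
\begin{itemize}
\item In part $0$, $\riv_0(\sigma,\sigma_1)=\sigma_2$, and $\riv_0(\sigma,x)=\sigma_1$ for every $x\ne\sigma_1$.
\item Parts $j=1,2,3$ correspond to the three perfect matchings of $\{\sigma_1,\dots,\sigma_4\}$, and $\riv_j(\sigma,x)$ is the partner of $x$ in the $j$'th matching. Inputs outside the report have no rival in these parts.
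\end{itemize}

Apply Lemma~\ref{lem:sample} to independent uniform signs indexed by the reports. This gives codewords $\beta(\sigma)\in\{\pm1\}^{m/8}$ such that the bits of any $L$ of them at a random position are $\eta$-close to uniform. For $v\in\{\pm1\}^{m/8}$, let $\cor(v,\sigma)=\frac8m\langle v,\beta(\sigma)\rangle$. The next lemma shows that a single response can serve all reports.

\begin{lemma}\label{lem:decode}
For every input $x$, part $j$, and word $v\in\{\pm1\}^{m/8}$, there is a response $F$ for $x$ that depends on fewer than $L$ coordinates and satisfies
\[
\widehat F(\riv_j(\sigma,x))\ge(\cor(v,\sigma)-\delta)_+
\]
for every report $\sigma$ for which this rival is defined.
\end{lemma}

\begin{proof}
Call $\sigma$ \emph{plausible} if $\cor(v,\sigma)\ge\delta$. If there were $L$ plausible reports, the entries of the sum of their codewords would have average absolute value at least $\delta L$. But this average is at most $\sqrt L+\eta L<\delta L$. So there are fewer than $L$.

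Let $Y$ be the set of rivals $\riv_j(\sigma,x)$ over all plausible $\sigma$. For $y\in Y$, let $\sigma^y$ maximize $\cor(v,\sigma)$ among the reports that give rival $y$. The reports $\sigma^y$ are distinct. For $t\in\{\pm1\}^Y$, let $f(t)$ be the average of $v[i]$ over the positions $i$ with $(\beta(\sigma^y)[i])_{y\in Y}=t$, or $0$ if there are none.

If $t$ is read off a random position, then $f(t)t_y$ has mean exactly $\cor(v,\sigma^y)$. This distribution of $t$ is $\eta$-close to uniform, so $\widehat f(y)\ge\cor(v,\sigma^y)-2\eta=\cor(v,\sigma^y)-\delta\ge0$. Now take $F(t)=\frac12(f(t)-f(-t))$. It has mean zero, and $\widehat F(y)$ equals $\widehat f(y)$ for $y\in Y$ and $0$ for $y\notin Y$. This proves the inequality for plausible reports. For the others, its right side is $0$.
\end{proof}

It remains to fix the seeds. Round each $\zeta_x$ down to a multiple of $\eta$, so that every seed variable has $O_\epsilon(1)$ values. For each part $j$, Lemma~\ref{lem:sample} gives a list of $\mu_jm$ seeds on which any $3(K+1)(L+1)$ variables are $\eta$-close to their true distribution. Define $\mathsf{Reply}(x,v)\in\{\pm1\}^{7m/8}$ by writing down, for each part $j$ and each seed in its list, the bit $a_x$ given by the response of Lemma~\ref{lem:decode}.

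\begin{framed}
\begin{center}\textbf{\underline{Protocol}}\end{center}
Bob sets $s(y)=0$ for all $y\in X$. The parties then repeat the following block $T=\lceil(10K)^{2K}/\delta\rceil$ times.
\begin{enumerate}
\item Bob ranks the inputs by decreasing score $s$, breaking ties lexicographically. He sends $\beta(\sigma)$, where $\sigma$ lists the top four in order.
\item Alice receives some word $v$ and sends $\mathsf{Reply}(x,v)$.
\item Bob receives some word $\tilde a$. For each $y\in X$, he adds to $s(y)$ the \emph{gain}
\[
g(y)=\frac1m\max_{v'\in\{\pm1\}^{m/8}}\Big(\langle v',\beta(\sigma)\rangle+\langle\mathsf{Reply}(y,v'),\tilde a\rangle\Big)\in[-1,1].
\]
\end{enumerate}
At the end, Bob outputs an input with the highest score.
\end{framed}

\subsection{Analysis of One Block}\label{sec:block}

Fix a block, and name the inputs $1,2,3,\dots$ by their rank at its start, so that $\sigma=(1,2,3,4)$. For each input $x$, let $v_x$ attain the maximum in $g(x)$, and put $\rho_x=(\cor(v_x,\sigma)-\delta)_+\in[0,1]$. In each part, let $a_x$ be the bit determined by the response of $x$ to $v_x$. For a probability vector $w$ on $X$, define
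\[
\Val(w)=\frac18\sum_xw_x\rho_x+\sum_{j=0}^3\mu_j\,\Ex_j\Big|\sum_xw_xa_x\Big| .
\]

\begin{lemma}\label{lem:real}
If $w$ is supported on at most $K+1$ inputs, then $\sum_xw_xg(x)\le\Val(w)+\delta$.
\end{lemma}

\begin{proof}
Bob's bits contribute at most $\frac18\sum_xw_x(\rho_x+\delta)$ to the left side. Whatever $\tilde a$ is, each of Alice's positions contributes at most $\frac1m|\sum_xw_xa_x|$, evaluated at the seed of that position. The quantity $|\sum_xw_xa_x|$ lies in $[0,1]$ and depends on at most $3(K+1)(L+1)$ variables. Replacing the list by a random seed therefore changes its mean by at most $\eta$. Undoing the rounding changes each $a_x$ with probability at most $\eta/2$, and so changes the mean by at most another $\eta$. The total error is at most $\frac\delta8+\frac78\cdot2\eta=\delta$.
\end{proof}

We will bound $\Val$ mostly through pairwise correlations. For $x\ne y$, put
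\[
C^0_{xy}=\mu_0\Ex_0[a_xa_y],\qquad C_{xy}=\sum_{j=0}^3\mu_j\Ex_j[a_xa_y].
\]
Let $\nu_{12}=\rho_1+\rho_2$, let $\nu_{1y}=\rho_y$ for $y\ge3$, and let $\nu_{xy}=0$ if $1\notin\{x,y\}$. By Lemma~\ref{lem:decode}, in part $0$ the number $\nu$ of Lemma~\ref{lem:corr} is at least $\nu_{xy}$. Multiplying \eqref{eq:c1} and \eqref{eq:c2} by $0.74$ and taking convex combinations, we get
\begin{equation}\label{eq:theta}
C_{xy}\le C^0_{xy}\le\theta\left(\tfrac15-\nu_{xy}\right)\qquad\text{for every }\theta\in[0.1184,\,0.148],
\end{equation}
where the first inequality follows from \eqref{eq:c4}. Any two inputs in the report are matched in one of the last three parts, so \eqref{eq:c4} also gives
\begin{equation}\label{eq:match}
C_{xy}\le C^0_{xy}-0.045\,\rho_x\rho_y\qquad\text{for }1\le x<y\le4 .
\end{equation}

We need two kinds of weights. Let $U(Y)$ be the uniform distribution on $Y\subseteq X$. If $1\notin Y$, let $P(Y)$ put weight $\frac7{15}$ on input $1$ and spread weight $\frac8{15}$ evenly over $Y$. In both cases we write $d=|Y|$ and $\bar a=\frac1d\sum_{y\in Y}a_y$.

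\begin{lemma}\label{lem:U}
If $Y=\{1,\dots,d\}$ with $d\ge3$, or if $Y$ is any set of size $d\ge8$, then $\Val(U(Y))\le\frac{12}{25}$.
\end{lemma}

\begin{proof}
\emph{Case $d=3$.} Here $|\bar a|=\frac12+\frac16\sum_{x<y}a_xa_y$. Use \eqref{eq:match} for all three pairs. Then use \eqref{eq:theta}, with $\theta=0.148$ for the pairs containing $1$ and $\theta=0.1184$ for the pair $\{2,3\}$. This gives
\begin{align*}
\Val&\le\frac7{16}+\frac1{24}\sum_x\rho_x+\frac16\Big(0.08288-0.148\sum_x\rho_x-0.045\sum_{x<y}\rho_x\rho_y\Big)\\
&\le0.4514+0.017\sum_x\rho_x-0.0075\sum_{x<y}\rho_x\rho_y .
\end{align*}
The last expression is increasing in each $\rho_x$ on $[0,1]^3$, and it equals $0.4799$ at $(1,1,1)$.

\medskip\noindent\emph{Case $d=4$.} Since $|\bar a|\in\{0,\frac12,1\}$, we have $|\bar a|\le2\bar a^2=\frac12+\frac14\sum_{x<y}a_xa_y$. Taking $\theta=\frac18$,
\[
\Val\le\frac7{16}+\frac1{32}\sum_x\rho_x+\frac1{32}\Big(\frac65-\sum_x\rho_x\Big)=0.475 .
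\]

\medskip\noindent\emph{Case $d\ge5$.} Let $\bar\rho$ be the average of $\rho_x$ over $Y$, and let $\bar\nu=\frac1d\sum\nu_{xy}$, where the sum is over the pairs in $Y$. From $|\bar a|\le\frac15+\frac54\bar a^2$ and \eqref{eq:theta} with $\theta=0.148$,
\begin{align*}
\Val&\le\frac{\bar\rho}8+\frac7{40}+\frac54\left(\frac7{8d}+0.0296\Big(1-\frac1d\Big)-\frac{0.296\,\bar\nu}d\right)\\
&\le\frac{\bar\rho}8+0.212+\frac{1.06-0.37\,\bar\nu}d .
\end{align*}
For $d\ge8$, this is at most $0.337+1.06/8<0.48$. If $Y=\{1,\dots,d\}$, then $\bar\nu=\bar\rho$ and the bound is increasing in $\bar\rho$. It is then at most $0.337+0.69/5=0.475$.
\end{proof}

\begin{lemma}\label{lem:P}
If $Y=\{2,\dots,d+1\}$ with $d\ge1$, then $\Val(P(Y))\le\frac{12}{25}$. If $Y\not\ni1$ is any set of size $d\ge4$, then $\Val(P(Y))\le\frac{12}{25}+\frac1d$.
\end{lemma}

\begin{proof}
\emph{Case $d=1$.} We have $|7a_1+8a_2|=8+7a_1a_2$. Taking $\theta=\frac17$ in \eqref{eq:theta},
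\[
\Val\le\frac{\rho_1+\rho_2}{15}+\frac8{15}\cdot\frac78+\frac1{15}\Big(\frac15-\rho_1-\rho_2\Big)=\frac{12}{25}.
\]

\medskip\noindent\emph{Case $d=2$.} We have $\frac1{15}|7a_1+4a_2+4a_3|=\frac12+\frac7{30}(a_1a_2+a_1a_3)+\frac1{30}a_2a_3$. Again with $\theta=\frac17$,
\begin{align*}
\Val&\le\frac{7\rho_1+4\rho_2+4\rho_3}{120}+\frac7{16}+\frac1{30}\Big(\frac25-\rho_1-\rho_2-\rho_3\Big)+\frac1{1050}\\
&\le\frac1{40}+\frac7{16}+\frac1{75}+\frac1{1050}<0.477 .
\end{align*}

For the remaining cases, let $Z=\frac12(1+a_1\bar a)$ be the fraction of $y\in Y$ with $a_y=a_1$. The identity $|z|=z+2(-z)_+$ gives
\begin{equation}\label{eq:lead}
\Big|\frac7{15}a_1+\frac8{15}\bar a\Big|=\frac7{15}+\frac8{15}a_1\bar a+\frac2{15}(1-16Z)_+ .
\end{equation}
Also, \eqref{eq:theta} with $\theta=\frac18$ and with $\theta=0.148$ gives, respectively,
\begin{equation}\label{eq:each}
\frac{\rho_y}8+C^0_{1y}\le\frac1{40}\quad\text{for all }y\ne1,\qquad\quad\frac{\rho_2}8+C^0_{12}\le0.148\Big(\frac15-\rho_1\Big).
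\end{equation}

\medskip\noindent\emph{Case $d=3$.} The term $(1-16Z)_+$ vanishes unless $a_2=a_3=a_4$, so it is at most $\frac14(1+a_2a_3+a_2a_4+a_3a_4)$. Hence
\[
\Val\le\frac7{15}\cdot\frac{7+\rho_1}8+\frac8{45}\sum_{y=2}^4\Big(\frac{\rho_y}8+C_{1y}\Big)+\frac1{30}\Big(\frac78+C_{23}+C_{24}+C_{34}\Big).
\]
For $y\in\{3,4\}$, let $\alpha_y=\widehat F_y(2)\in[0,1]$, where $F_y$ is the response of $y$ in part $0$. By \eqref{eq:match}, and by \eqref{eq:c3} with $x=1$ and $z=2$,
\begin{align*}
\frac{\rho_y}8+C_{1y}&\le\rho_y(0.0066-0.045\rho_1)+0.0296(1-\rho_1)+0.02368\,\alpha_y\\
&\le0.0362(1-\rho_1)+0.02368\,\alpha_y .
\end{align*}
By \eqref{eq:c1}, $C_{2y}\le0.02368-0.1184\,\alpha_y$ and $C_{34}\le0.02368$. Substitute these bounds, using the second half of \eqref{eq:each} for the summand $y=2$. The result is affine in $\rho_1,\alpha_3,\alpha_4$. The coefficient of $\rho_1$ is $\frac7{120}-\frac8{45}\cdot0.2204>0$, and that of each $\alpha_y$ is $\frac8{45}\cdot0.02368-\frac1{30}\cdot0.1184>0$. Setting all three to $1$,
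\[
\Val\le\frac7{15}-\frac8{45}\cdot0.07104+\frac1{30}\cdot0.70924<0.478 .
\]

\medskip\noindent\emph{Case $d\ge4$.} Let $Y\not\ni1$ be arbitrary. First consider a part $j\ge1$. By \eqref{eq:c4}, $\Ex_j[a_1\bar a]\le0$ and $\Ex_j[\bar a^2]\le\frac1d$. Moreover,
\[
(1-16Z)_+\le\Big(1-\frac{2d}{d+1}Z\Big)^2=\frac{1-2d\,a_1\bar a+d^2\bar a^2}{(d+1)^2}.
\]
After this is substituted in \eqref{eq:lead}, the coefficient of $a_1\bar a$ is still positive. So the mean of \eqref{eq:lead} in part $j$ is at most $\frac7{15}+\frac2{15}\cdot\frac1{d+1}$.

In part $0$, we bound the mean of $(1-16Z)_+$ by $\Pr[Z<\frac1{16}]$. For either sign, the number of passive $y\in Y$ whose $u_y$ has that sign is distributed as $\mathrm{Bin}(d,\frac25)$. Let $p_d=\Pr[\mathrm{Bin}(d,\frac25)<\frac d{16}]$. If input $1$ is passive, then $a_1$ is independent of these counts. If it is active, we take a union bound over the two signs. Thus $\Pr[Z<\frac1{16}]\le\frac45p_d+\frac15\cdot2p_d=1.2\,p_d$. Adding up the four parts,
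\begin{equation}\label{eq:large}
\Val\le\frac7{15}\cdot\frac{7+\rho_1}8+\frac8{15d}\sum_{y\in Y}\Big(\frac{\rho_y}8+C^0_{1y}\Big)+\frac2{15}\tau_d,\qquad\tau_d=0.888\,p_d+\frac{0.135}{d+1}.
\end{equation}

We claim that $d\tau_d\le0.57$. For $d\le16$ we have $p_d=0.6^d$. This gives $4\tau_4<0.569$, and $dp_d\le0.39$ for $5\le d\le16$. For $d\ge17$, Markov's inequality applied to $16^{-\mathrm{Bin}(d,2/5)}$ gives $p_d\le(2^{1/4}\cdot\frac58)^d\le(\frac34)^d$, so again $dp_d\le0.39$. Hence $d\tau_d\le0.39+0.135$ for all $d\ge5$, and the claim follows.

By \eqref{eq:each}, every summand in \eqref{eq:large} is at most $\frac1{40}$. So $\Val\le\frac7{15}+\frac1{75}+\frac{0.076}d\le\frac{12}{25}+\frac1d$. If $2\in Y$, we use the second half of \eqref{eq:each} for the summand $y=2$. The resulting bound is increasing in $\rho_1$, since $\frac7{120}>\frac8{60}\cdot0.148$. At $\rho_1=1$, the bound on that summand is $\frac1{40}-0.1434$. Therefore
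\[
\Val\le\frac{12}{25}+\frac2{15d}\,(0.57-4\cdot0.1434)<\frac{12}{25}.\qedhere
\]
\end{proof}

\subsection{The Potential Function}\label{sec:potential}

Lemmas~\ref{lem:U} and~\ref{lem:P} refer to the ranking at the start of a block, and the ranking may change during the block. We handle this with a potential that singles out a group of top inputs well separated from the rest.

Let $s_1\ge s_2\ge\cdots$ be the scores in sorted order. Define the \emph{forms}
\[
P_d=\frac7{15}s_1+\frac8{15}\cdot\frac{s_2+\dots+s_{d+1}}d\quad(1\le d\le K),\qquad U_d=\frac{s_1+\dots+s_d}d\quad(3\le d\le K+1).
\]
List them in the order $P_1,P_2,U_3,P_3,U_4,\dots,P_K,U_{K+1}$. Give the $i$'th form the \emph{bonus} $D^i$, where $D=10K$. The potential $\Phi$ is the largest value of a form plus its bonus.

\begin{lemma}\label{lem:gap}
Suppose that the form $Q$ attains the maximum in $\Phi$.
\begin{enumerate}
\item If $Q=P_d$ with $d\ge2$, then $s_1-s_2>2$.
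\item If $Q=P_d$ with $d<K$, then $s_{d+1}-s_{d+2}>2$.
\item If $Q=U_d$ with $d\le K$, then $s_d-s_{d+1}>2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\ge1$ be the bonus of $Q$. By maximality, $P_1-Q\le H$, and $Q-Q'\ge(D-1)H$ for every form $Q'$ later in the list.

Let $Q=P_d$, and let $\bar s$ be the average of $s_2,\dots,s_{d+1}$. Since $P_1-P_d=\frac8{15}(s_2-\bar s)$, we have $s_2-\bar s\le2H$, and consequently $\bar s-s_{d+1}\le2KH$. If $d\ge2$, then $P_d-U_{d+1}=(\frac7{15}-\frac1{d+1})(s_1-\bar s)$, so $s_1-\bar s\ge(D-1)H$. This gives the first claim. If $d<K$, then $P_d-P_{d+1}=\frac8{15(d+1)}(\bar s-s_{d+2})$, so $\bar s-s_{d+2}\ge(D-1)H$. This gives the second.

Now let $Q=U_d$ with $d\le K$, and write $\bar s=U_d$. As $d\ge3$, we have $s_2-\bar s\ge-\frac12(s_1-\bar s)$. Hence $H\ge P_1-U_d\ge\frac15(s_1-\bar s)$, and consequently $\bar s-s_d\le5KH$. On the other hand, $U_d-U_{d+1}=\frac1{d+1}(\bar s-s_{d+1})$, so $\bar s-s_{d+1}\ge(D-1)H$. This gives the third claim.
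\end{proof}

\begin{lemma}\label{lem:step}
In each block, $\Phi$ increases by at most $\frac{12}{25}+2\delta$.
\end{lemma}

\begin{proof}
Let $s$ and $s'=s+g$ be the scores before and after the block, and name the inputs by their rank under $s$. Let $Q$ attain the maximum in $\Phi(s')$. Gains lie in $[-1,1]$, so $s'(x)-s'(y)>2$ implies $s(x)>s(y)$. Lemma~\ref{lem:gap} therefore lets us choose weights $w$ as follows.
\begin{itemize}
\item If $Q=U_d$, let $Y$ consist of the top $d$ inputs under $s'$, and take $w=U(Y)$. Either $Y=\{1,\dots,d\}$ or $d=K+1$.
\item If $Q=P_d$ with $d\ge2$, then input $1$ is still on top under $s'$. Let $Y$ consist of the next $d$ inputs under $s'$, and take $w=P(Y)$. Either $Y=\{2,\dots,d+1\}$ or $d=K$.
\item If $Q=P_1$, then the top two inputs under $s'$ are $1$ and $2$, in some order. Take $w=P(\{2\})$.
\end{itemize}
In the first two cases, $Q(s')=\sum_xw_xs'(x)$. In the third, $Q(s')\le\sum_xw_xs'(x)$, because $P_1$ puts the smaller weight on the larger score. In all cases $\sum_xw_xs(x)\le Q(s)$. By Lemmas~\ref{lem:real}, \ref{lem:U}, and~\ref{lem:P},
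\[
\Phi(s')-\Phi(s)\le Q(s')-Q(s)\le\sum_xw_xg(x)\le\frac{12}{25}+\frac1K+\delta\le\frac{12}{25}+2\delta.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:protocol}}

\begin{proof}
The protocol has $2T=O_\epsilon(1)$ messages and length $Tm=O_\epsilon(k)$. Initially $\Phi\le D^{2K}\le\delta T$. By Lemma~\ref{lem:step}, the second highest final score satisfies
\[
s_2\le P_1\le\Phi\le\Big(\frac{12}{25}+3\delta\Big)T .
\]
Let $x$ be Alice's input. In a block with $f$ flips we have $g(x)\ge1-2f/m$, as is seen by taking $v'$ to be the word that she actually received. So if at most $(\frac{13}{50}-\epsilon)Tm$ bits are flipped in all, the final score of $x$ is at least $(\frac{12}{25}+2\epsilon)T=(\frac{12}{25}+4\delta)T$. This exceeds $s_2$, and Bob outputs $x$.
\end{proof}

\section{Impossibility Bound in Terms of Rate and Number of Messages}

We turn to Theorem~\ref{thm:upper}. Most of the work is in the following version, which ignores the rate.

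\begin{lemma}\label{lem:upper}
For $0<\epsilon<0.001$ there is $k_1$ such that the following holds for all $r\ge1$. If a protocol of length $n$ for at least $2^{k_1}$ inputs tolerates $E$ flips, and Bob sends at most $r$ messages in it, then $E\le(\gamma_r+2\epsilon)n$.
\end{lemma}

Fix such a protocol, with $k_1$ large in terms of $\epsilon$. Note that $n\ge k_1$. We may assume that $0.26n\le E\le n$. Split the protocol into two sections after round
\[
t=\lceil n-2E+4\epsilon n\rceil\le n-2E+5\epsilon n<n/2 .
\]
Let $A_i$ and $B_i$ be the numbers of bits that Alice and Bob send in section $i$, and let $A=A_1+A_2$.

An attack specifies corruptions for several inputs in such a way that Bob's view is the same for all of them. The \emph{cost} of an input is the number of flips used when Alice holds it. No attack can end with two inputs of cost at most $E$. Attacks~1 and~2 both finish with the following classical strategy.

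\begin{lemma}[after \cite{Berlekamp64}]\label{lem:finish}
Suppose that at some point of an attack three inputs have costs $c_1,c_2,c_3$, and Alice has $A'$ bits left to send. If two of the costs are at most $E$, or if $A'\ge E$, then $c_1+c_2+c_3+A'>3E$.
\end{lemma}

\begin{proof}
Suppose that the sum is at most $3E$. Then under either hypothesis two of the costs are at most $E$. Say that an input of cost $c$ has $(E+1-c)_+$ \emph{lives}, and is alive if this number is positive. We maintain that at least two inputs are alive, and that the total number of lives is at least $2$ more than the number of Alice's remaining bits. Both hold initially.

Deliver Bob's bits intact. While three inputs are alive, deliver the majority of their bits. When just two are alive and Alice has a bit to send, one of them has at least two lives, and we deliver the bit of the other. Each of Alice's bits costs at most one life in total, so both conditions persist. Two inputs are then alive at the end, a contradiction.
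\end{proof}

Applied at the start of the protocol, the lemma shows that $A>3E$.

\subsection{Attack 1}

Let $m_0,\dots,m_r\ge0$ be the lengths of Alice's messages. Put $S_i=m_0+\dots+m_{i-1}$ and $h=\lfloor A/3^{r+1}\rfloor$. We look for a message that is much longer than all the earlier ones together.

If $m_j<2S_j+h$ for all $j<i$, then induction gives $S_i\le h(3^i-1)/2$. This fails for $S_{r+1}=A$. So there is a first index $i\le r$ with $m_i\ge2S_i+h$, and it satisfies $3S_i+h\le h(3^{i+1}-1)/2\le A/2$.

\begin{framed}
\begin{center}\textbf{\underline{Attack 1}}\end{center}
Deliver all of Bob's bits intact. Replace Alice's first $S_i$ bits by uniformly random bits. Choose three distinct inputs at random, and deliver the majority of their bits for Alice's next $2S_i+h$ rounds. Finish with Lemma~\ref{lem:finish}.
\end{framed}

\begin{lemma}\label{lem:a1}
$3E\le A_1+A_2-\frac n{16\cdot3^r}+2\epsilon n$.
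\end{lemma}

\begin{proof}
The random bits cost each input $S_i/2$ in expectation. Alice hears nothing during the majority phase, so the string that each input sends there does not depend on the chosen triple. The total cost of that phase is half the sum of the three pairwise distances. By Lemma~\ref{lem:plotkin}, its expectation is at most $\frac34(2S_i+h)+\epsilon n$.

Fix random choices for which the total cost so far is at most its expectation. Alice has $A-3S_i-h\ge A/2\ge E$ bits left, so Lemma~\ref{lem:finish} gives
\[
3E\le\tfrac32S_i+\tfrac34(2S_i+h)+\epsilon n+(A-3S_i-h)=A-\tfrac h4+\epsilon n .
\]
Finally, $A>\frac34n$ implies $h\ge\frac n{4\cdot3^r}-1$.
\end{proof}

\subsection{Attack 2}

This attack and the next are due to~\cite{GZ23}.

\begin{framed}
\begin{center}\textbf{\underline{Attack 2}}\end{center}
Choose three distinct inputs at random. In the first section, replace Bob's bits by one uniformly random string, and deliver to him the majority of the three inputs' bits. Finish with Lemma~\ref{lem:finish}.
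\end{framed}

\begin{lemma}\label{lem:a2}
$3E\le\frac34A_1+\frac32B_1+A_2+\epsilon n$.
\end{lemma}

\begin{proof}
Given the random string, Alice's bits in the first section depend only on her input. By Lemma~\ref{lem:plotkin}, they cost the three inputs at most $\frac34A_1+\epsilon n$ in total, in expectation. Bob's bits cost each input $B_1/2$ in expectation. Since $A_2\ge A-t>3E-\frac n2\ge E$, Lemma~\ref{lem:finish} applies.
\end{proof}

\subsection{Attack 3}

By Corollary~\ref{cor:ramsey}, there is a set $\Gamma$ of $\lceil1/\epsilon\rceil+1$ inputs whose noiseless transcripts of the first section are pairwise within distance $(\frac12+\epsilon)t$.

\begin{framed}
\begin{center}\textbf{\underline{Attack 3}}\end{center}
Choose distinct $x,y\in\Gamma$ at random. In the first section, show Bob the noiseless transcript of $x$, and show Alice the noiseless transcript of her own input. In the second section, replace Bob's bits by one uniformly random string, and deliver to him the bits that Alice sends on input $y$.
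\end{framed}

\begin{lemma}\label{lem:a3}
$A_2\le t$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:plotkin}, the strings that $x$ and $y$ send in the second section have expected distance at most $\frac{1+\epsilon}2A_2$. By Markov's inequality, the distance is at most $(\frac12+\epsilon)A_2$ with probability at least $\epsilon/2$. The number of Bob's bits flipped in the second section is distributed as $\mathrm{Bin}(B_2,\frac12)$. By Chebyshev's inequality, it exceeds $\frac12B_2+\epsilon n$ with probability at most $1/(4\epsilon^2n)<\epsilon/2$.

So for some choices, $x$ costs at most $\frac12(n-t)+2\epsilon n\le E$, while $y$ costs at most $\frac12(t+B_2)+2\epsilon n=\frac12(n-A_2)+2\epsilon n$. The latter must exceed $E$. This gives $A_2<n-2E+4\epsilon n\le t$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Add $3$ times the inequality of Lemma~\ref{lem:a1} to $4$ times that of Lemma~\ref{lem:a2}. Using $A_1+B_1=t$ and Lemma~\ref{lem:a3},
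\[
21E\le6t+7A_2-\frac{3n}{16\cdot3^r}+10\epsilon n\le13t-\frac{3n}{16\cdot3^r}+10\epsilon n .
\]
Since $t\le n-2E+5\epsilon n$, we obtain $47E\le13n-\frac{3n}{16\cdot3^r}+75\epsilon n$. As $\frac3{16\cdot47}>\frac1{251}$, this settles the case $r\ge2$.

Now let $r=1$. By Lemma~\ref{lem:a3}, $B_2=n-t-A_2\ge n-2t>0$. So Bob's only message ends in the second section, and
\[
m_1\le A_2\le t,\qquad m_0+m_1\le n-B_2\le2t .
\]
By Corollary~\ref{cor:ramsey}, some three inputs have first messages that are pairwise within distance $(\frac12+\epsilon)m_0$. Deliver their majority. Any two of the three costs then sum to at most $(\frac12+\epsilon)m_0\le2E$, so at most one cost exceeds $E$. Lemma~\ref{lem:finish} gives
\[
3E\le\tfrac34m_0+m_1+2\epsilon n=\tfrac34(m_0+m_1)+\tfrac14m_1+2\epsilon n\le\tfrac74t+2\epsilon n .
\]
Substituting the bound on $t$, we get $26E\le7n+43\epsilon n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
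We may assume that $\epsilon$ is small. Let $k_1$ be given by Lemma~\ref{lem:upper} for $\epsilon/4$, and let $k>2k_1/\epsilon$. Distinct inputs have distinct noiseless transcripts, so $n\ge k$.

By the pigeonhole principle, some $2^{k_1}$ inputs share the same noiseless transcript for the first $k-k_1$ rounds. Leave these rounds uncorrupted. What remains is a protocol of length $n-k+k_1$ for these inputs. It tolerates $E$ flips, and Bob sends at most $r$ messages in it. Lemma~\ref{lem:upper} now gives
\[
E\le\Big(\gamma_r+\frac\epsilon2\Big)(n-k+k_1)\le\gamma_r(n-k)+\epsilon n.\qedhere
\]
\end{proof}

\end{document}
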